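\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\rb}{\overline\rho}
\newcommand{\Wb}{\overline W}
\newcommand{\ii}{\mathsf i}
\newcommand{\jj}{\mathsf j}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Lalg}{L^{\mathrm{alg}}(1,\Pi,\mathrm{Ad})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
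\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Spec}{Spec}

\title[Endoscopic congruences for $\mathrm{GSp}(4)$]{Endoscopic congruences for $\mathrm{GSp}(4)$:\\ an exact formula and the converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Pi$ be the globally generic endoscopic representation of $\GSp(4)$ attached to two newforms of coprime square-free levels. Under explicit hypotheses on $p$, we compute the $p$-adic valuation of the normalized value of $L(1,\Pi,\mathrm{Ad})$. Once the congruence numbers of the two newforms are removed, it equals both the depth of the congruences between $\Pi$ and stable representations and the length of a Rankin--Selberg Selmer group. This turns the criterion of Lemma and Ochiai into an equivalence. We assume nothing about torsion in cohomology, and the level need not be minimal.
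\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The link between congruences of elliptic cusp forms and adjoint $L$-values was established in three stages. Hida \cite{Hi1} showed that large primes dividing the normalized $L$-value are congruence primes. Hida \cite{Hi2} and Ribet \cite{Ri} proved the converse. Finally, the valuation of the $L$-value was identified with the length of a Selmer group \cite{Wi,TW,DFG}. For endoscopic representations of $\GSp(4)$, the first stage is due to Lemma and Ochiai \cite{LO}. This article carries out the other two.

Let $k\ge k'\ge0$. Let $f_1,f_2$ be newforms with trivial character, of weights $k_1=k+k'+4$, $k_2=k-k'+2$ and levels $N_1,N_2$, with $N=N_1N_2$ square-free. Let $\Pi$ be their globally generic lift to $\GSp(4)$. It has a line of vectors fixed by the paramodular group $K_N$. A cuspidal representation is \emph{stable} if its transfer to $\GL(4)$ is cuspidal.

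\begin{thm}[{\cite[Theorem 1.4]{LO}}]\label{LO}
Let $p\ge k+k'+3$ be prime to $N$, to the index of a certain neat subgroup of $K_N$, and to the torsion of three cohomology groups of the Siegel threefold. Suppose that, at all primes above $p$, the forms $f_1,f_2$ are residually irreducible and their normalized adjoint $L$-values are units. If $p$ divides the square of the normalized product of the values $L(1,{}^\sigma\Pi,\mathrm{Ad})$, then $\Pi$ is congruent modulo a prime above $p$ to a stable representation of the same weight with $K_N$-fixed vectors.
\end{thm}

Fix $\overline\Q_p\simeq\mathbb C$ and a large finite extension $E/\Q_p$, with integers $\cO$, uniformizer $\varpi$, residue field $\F$ and $\ord\varpi=1$. Let $\rho_i:G_\Q\to\GL_2(\cO)$ be the Tate twist of the representation attached to $f_i$ whose determinant is the cyclotomic character $\varepsilon$. Put $W=\Hom(\rho_2,\rho_1)$, and let $\Sel=H^1_f(\Q,W\otimes E/\cO)$ be its Bloch--Kato Selmer group. Our hypotheses are the following.
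\begin{enumerate}
\item[(H1)] $p\nmid N$ and $p\ge\max(13,k+k'+5)$.
\item[(H2)] In suitable bases, $(\rb_1\times\rb_2)(G_{\Q(\zeta_p)})=\SL_2(\F_1)\times\SL_2(\F_2)$ for some subfields $\F_1,\F_2$ of $\F$.
\item[(H3)] If $\rb_1$ and $\rb_2$ are both unramified at a prime $\ell\mid N$, then their Frobenius traces at $\ell$ are different.
\end{enumerate}
For $p>5(k+k')+16$, hypothesis (H2) just says that $\rb_1$ and $\rb_2$ are irreducible (Lemma \ref{image}).

Let $\mathcal A$ be the set of finite parts of cuspidal representations $\Pi'$ with trivial central character such that $\Pi'_\infty$ lies in the $L$-packet of $\Pi_\infty$, $\Pi'$ has a nonzero $K_N$-fixed vector with the Atkin--Lehner signs of $\Pi$, and the Hecke eigenvalues of $\Pi'$ away from $Np$ are congruent to those of $\Pi$. These eigenvalues generate an $\cO$-algebra $\T\subset\prod_{\mathcal A}\overline\Z_p$. Let $\T^{\rm st}$ be its projection to the stable factors and $\lambda:\T\to\cO$ its projection to the factor $\Pi$. Put
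$$\eta(\Pi)=\lambda(\Ann_\T\ker\lambda),\qquad \eta^{\rm st}(\Pi)=\lambda(\ker(\T\to\T^{\rm st})).$$
Define $\T_i$ and $\eta(f_i)$ in the same way, using the Atkin--Lehner eigenspace of $f_i$ in $S_{k_i}(\Gamma_0(N_i))$. Finally, let $\Lalg$ be the adjoint $L$-value normalized as in \cite{LO}, but for a single embedding (see Section \ref{disc}).

\begin{thm}\label{A}
Assume {\rm(H1)--(H3)}. Then $\Sel$ is finite, and
\begin{gather*}
\ord\Lalg=\ord\eta(\Pi)=\ord\eta(f_1)+\ord\eta(f_2)+\length_\cO\Sel,\\
\ord\eta^{\rm st}(\Pi)=\length_\cO\Sel.
\end{gather*}
If $\rb_1\oplus\rb_2$ is ramified at every $\ell\mid N$, the first quantity is also the length of $H^1_f(\Q,\mathfrak{sp}_4\otimes E/\cO)$, for the adjoint action of $\rho_1\oplus\rho_2$.
\end{thm}

\begin{thm}\label{B}
Assume {\rm(H1)--(H3)}. The following are equivalent:
\begin{enumerate}
\item $\varpi$ divides $\Lalg/\eta(f_1)\eta(f_2)$;
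\item $\mathcal A$ contains a stable representation;
\item $r=\dim_\F\Sel[\varpi]$ is positive.
\end{enumerate}
If they hold, $\mathcal A$ contains at least $2^{r-1}$ stable representations.
\end{thm}

The proofs are in Sections \ref{disc} and \ref{crit}. They rest on an integral $R=\T$ theorem for the reducible representation $\rb_1\oplus\rb_2$, which also determines the cohomology as a Galois module (Theorem \ref{RT}).

For $p>5(k+k')+16$, the implication (1)$\Rightarrow$(2) contains Theorem \ref{LO}, congruences being taken away from $Np$. The hypotheses on torsion have disappeared, and $p$ may be a congruence prime of $f_1$ or $f_2$, even one at which the level drops. We have not removed (H2) or (H3), and we do not compare the period of $\Pi$ with those of $f_1$ and $f_2$. Like \cite{LO}, we use Arthur's classification.

For holomorphic Yoshida lifts, congruences were used to bound $\Sel$ from below in \cite{BDSP,AK}, and in Hida families in \cite{HP}. Berger and Klosin \cite{BK} obtained an $R=\T$ theorem in the Yoshida case, assuming that the Selmer group is cyclic and bounded by the congruence ideal. For other approaches to residually reducible modularity, see \cite{SW,Th,DT}.

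Our framework is the Taylor--Wiles method, adapted to $\GSp(4)$ in \cite{GT}, together with the vanishing theorems of \cite{HL,YZ}. The main difficulty is that Taylor--Wiles primes cannot kill the dual Selmer group of $W$. We choose them instead so that the resulting relations become generic bilinear forms. Controlling cup products by the choice of primes is an idea found in Labute's work \cite{La}. We then add one level raising prime, in the spirit of \cite{Kh}, and determine the patched module from its self-duality, an idea due to Manning \cite{Ma}. The cases of Ihara's lemma that we need come from the ordinary locus of the Siegel threefold, by an analogue of the classical Eichler--Shimura argument for curves.

\section{Notation and conventions}

We assume (H1)--(H3), except in Lemma \ref{image}, and enlarge $E$ when convenient. We write $\Fr_\ell$ for a lift of the arithmetic Frobenius. We view $\rho_\Pi=\rho_1\oplus\rho_2$ as valued in $\GSp_4(\cO)$, for the orthogonal sum of the two determinant forms. The adjoint for this form is denoted by $\dagger$, and the matrix units by $e_{ij}$. Let $\rb$ be the reduction of $\rho_\Pi$ and $\Gamma$ its image. Conjugation by $\theta=\mathrm{diag}(1,1,-1,-1)\in\Gamma$ splits $\mathfrak{sp}_4(\F)$ into
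$$\g^+=\mathrm{ad}^0\rb_1\oplus\mathrm{ad}^0\rb_2,\qquad \g^-=\Wb .$$
Both summands are self-dual for the trace form.

\begin{lem}\label{elements}
The group $\Gamma$ contains the scalar $2$ and an element $s=\mathrm{diag}(\alpha,\alpha^{-1},\beta,\beta^{-1})$ with $\alpha\beta=4$ and $\alpha^2,\beta^2,\alpha/\beta\notin\{1,4^{\pm1}\}$. The modules $\Wb$ and $\Wb(1)$ are absolutely irreducible and not isomorphic. Moreover $H^1(\Gamma,\g^+)=H^1(\Gamma,\g^+(1))=0$.
\end{lem}

\begin{proof}
Take $g$ with $\overline\varepsilon(g)=2$. Since $\rb_i(g)$ normalizes $\SL_2(\F_i)$, it lies in $\overline\F{}^\times\GL_2(\F_i)$. So $\rb_i(g)^2/2\in\SL_2(\F_i)$, and $2\in\Gamma$. For $s$ it suffices to choose $\alpha\in\F_p^\times$ with $\alpha^2\notin\{4^{-1},1,4,4^2,4^3\}$, which is possible as $p\ge13$. Irreducibility follows from (H2), and the scalar $2$ distinguishes $\Wb$ from $\Wb(1)$. The last claim follows from the vanishing of $H^1(\SL_2(\F_i),\mathrm{ad}^0)$ for $p\ge7$.
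\end{proof}

\begin{lem}\label{image}
Suppose that {\rm(H1)} holds, that $p>5(k+k')+16$, and that $\rb_1,\rb_2$ are irreducible. Then {\rm(H2)} holds.
\end{lem}

\begin{proof}
The ratio of the two tame inertial characters of $\rb_i$ at $p$ is the $(k_i-1)$-th power of a standard character of order $p-1$ or $p+1$. Its order therefore exceeds $5$. If the projective image had order prime to $p$, it would thus be dihedral, and the associated quadratic field would be unramified at all finite primes. So by Dickson's theorem the projective image is $\mathrm{PSL}_2(\F_i)$ or $\mathrm{PGL}_2(\F_i)$. Its abelianization is unramified outside $p$, hence $\rb_i(G_{\Q(\zeta_p)})=\SL_2(\F_i)$.

If (H2) failed, Goursat's lemma would identify the two projective representations up to a field automorphism. Comparing inertia at $p$ would give $k_1-1\equiv\pm(k_2-1)$ modulo $p-1$ or $p+1$. This is impossible, since $0<k_1-k_2<k_1+k_2-2<p-1$.
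\end{proof}

\section{Deformation rings}

\subsection{Local conditions}
All symplectic lifts have multiplier $\varepsilon$. Let $\cL$ be the set of primes $\ell\mid N$ at which $\rb$ is unramified.

Let $v=p$, or let $v\mid N$ with $v\notin\cL$. The Fontaine--Laffaille, respectively minimally ramified, lifts of $\rb|_{G_{\Q_v}}$ to $\GL_4$ are represented by a power series ring over $\cO$ \cite[\S\S2.4.1, 2.4.4]{CHT}. Its $\overline\Z_p$-points are the crystalline lifts with the Hodge--Tate weights of $\rho_\Pi$, respectively the lifts on which inertia acts through powers of a transvection. So the involution $\rho\mapsto\varepsilon(\rho^\dagger)^{-1}$ acts on this ring. Our local condition is its fixed locus, which is formally smooth because $p$ is odd. Write $L_v^\pm\subset H^1(\Q_v,\g^\pm)$ for the two parts of the tangent space. By smoothness their dimensions can be computed at $\rho_\Pi\otimes E$, where the tangent space is $H^1_f$. Thus
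\begin{equation}\label{localdim}
\dim L_v^\pm-h^0(\Q_v,\g^\pm)=2\ \text{ if }v=p,\quad\text{and }0\text{ otherwise}.
\end{equation}
Note also that $h^0(\mathbb R,\g^\pm)=2$.

For $\ell\mid N_i$, let $\psi_\ell=\pm1$ be such that $\Fr_\ell$ acts by $\psi_\ell\ell$ on the inertia invariants of $\rho_i$. Suppose $\ell\in\cL$. Let $(\Phi_1,\Phi_2)$ be a deformation of $(\rb_1(\Fr_\ell),\rb_2(\Fr_\ell))$ with determinants $\ell$, versal up to conjugation, over a power series ring $B_\ell$ with tangent space $H^1_{\rm ur}(\Q_\ell,\g^+)$. Put $\Phi=\Phi_1\oplus\Phi_2$ and
$$\widetilde R_\ell=B_\ell[[\nu_1,\nu_2]]/\bigl((\Phi_i-\psi_\ell\ell)\nu\bigr),\qquad c_\ell=\det(\Phi-\psi_\ell\ell),$$
where $\nu={}^t(\nu_1,\nu_2)$ is regarded as a vector in the $i$-th block. Let $R_\ell$ be the subring fixed by $\nu\mapsto-\nu$, and let $\n_\ell=(\nu_1^2,\nu_1\nu_2,\nu_2^2)\subset R_\ell$. Over $R_\ell$ there is a representation in which $\Fr_\ell$ acts by $\Phi$ and a generator of tame inertia acts by $x\mapsto x+\langle x,\nu\rangle\nu$. Our condition at $\ell$ is to be conjugate to a specialization of it. This is a closed condition, because by (H3) and Hensel's lemma any lift of $\rb(\Fr_\ell)$ has a canonical block decomposition.

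In the next statement and in Lemma \ref{geom}, smoothness refers to the evident finite type schemes of which our rings are completions.

\begin{lem}\label{local}
The ring $\widetilde R_\ell$ is a complete intersection. The ring $R_\ell$ is flat, reduced and Gorenstein of dimension $\dim B_\ell$. It has two components $V(\n_\ell)$ and $V(c_\ell)$, both geometrically irreducible, and $\Ann(\n_\ell)=(c_\ell)$. Outside a subset of codimension at least $3$, it is locally smooth over $\cO$ or over the node $\cO[c_\ell,n]/(c_\ell n)$, with $n$ generating $\n_\ell$.
\end{lem}

\begin{proof}
Where $\Phi_i-\psi_\ell\ell$ has an invertible entry, we may eliminate one coordinate, say $\nu_2$. The remaining equation is $c_\ell\nu_1=0$. There $c_\ell$ is a unit multiple of $\operatorname{tr}\Phi_i-\psi_\ell(\ell+1)$, which is a smooth function along its zero locus. This proves everything unless $\rb_i(\Fr_\ell)$ is scalar.

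In the scalar case $\Phi_i$ is the universal matrix of determinant $\ell$. The locus $\nu\neq0$ is smooth, and the remaining locus $\{\nu=0,\ \Phi_i=\psi_\ell\ell\}$ has dimension at most $\dim B_\ell-3$. So $\widetilde R_\ell$ is a flat reduced complete intersection. The locus $c_\ell=0$ is the image of the connected regular scheme obtained by adding an eigenline containing $\nu$, so it is irreducible.

As $\widetilde R_\ell$ has two variables and two equations odd in $\nu$, its canonical module has an invariant generator. Hence $R_\ell$ is Gorenstein. Finally $\Ann(\n_\ell)$ is the canonical module of $B_\ell$. It is generated by $c_\ell$ in codimension one, hence everywhere.
\end{proof}

\subsection{The global rings and their grading}
For a finite set $\Sigma$ of primes not dividing $Np$, let $R_\Sigma$ represent the deformations of $\rb$ that are unramified outside $Np\Sigma$ and satisfy the above conditions. Put $R=R_\emptyset$.

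All deformations factor through the Galois group over $\Q$ of the maximal pro-$p$ extension of $\Q(\rb)$. By Schur--Zassenhaus, a product of two quaternion groups in $\SL_2(\F_p)^2\subset\Gamma$ lifts to a subgroup $\mathcal Q$ of this Galois group. Each deformation has a unique representative agreeing with $\rho_\Pi$ on $\mathcal Q$. Let $\rho$ be the universal one. Conjugation by $\theta$ defines a $\Z/2$-grading $R_\Sigma=R_\Sigma^+\oplus R_\Sigma^-$, and $\rho$ takes values in the generalized matrix algebra (compare \cite{BC})
$$\mathcal E_\Sigma=\begin{pmatrix}M_2(R_\Sigma^+)&M_2(R^-_\Sigma)\\ M_2(R^-_\Sigma)&M_2(R^+_\Sigma)\end{pmatrix}.$$

\begin{lem}\label{gma}
The ring $R_\Sigma^+$ is topologically generated by traces, and $R_\Sigma^+[G_\Q]\to\mathcal E_\Sigma$ is onto. Every continuous $G_\Q\to\GSp_4(\overline\Q_p)$ with multiplier $\varepsilon$ and semisimplified reduction $\rb$ is conjugate to a lift of $\rb$.
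\end{lem}

\begin{proof}
The image of $\cO[\mathcal Q]$ is $M_2(\cO)\times M_2(\cO)$. So each entry of a diagonal block is the trace of an element of $\cO[G_\Q]$. The same is true of the product of an upper right entry and a lower left entry. Since $\rho(g)^\dagger=\varepsilon(g)\rho(g^{-1})$, the upper right and lower left entries are the same up to units. As all the entries together generate $R_\Sigma$, the first sentence follows.

For the second, choose a symplectic basis in which the representation agrees with $\rho_\Pi$ on $\mathcal Q$. By the same identities, the diagonal blocks are integral and lift $\rb_1,\rb_2$, and the square of any other entry lies in the maximal ideal.
\end{proof}

The block decomposition at $\ell\in\cL$ is compatible with $\theta$. So, after choosing bases of the blocks, $R^+_\Sigma$ is an algebra over $\Lambda=\widehat\bigotimes_{\ell\in\cL}R_\ell$. The quotient $R_\Sigma^{\min}=R_\Sigma/(\n_\ell)_{\ell\in\cL}$ classifies the deformations unramified at $\cL$. Let $r$ be the dimension of the odd part of the tangent space of $R/\varpi$, or equivalently of $R^{\min}/\varpi$. We check in Section \ref{disc} that $r=\dim\Sel[\varpi]$.

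\subsection{Auxiliary primes}
Let $Z\subset H^1(\Q,\Wb(1))$ be the odd dual Selmer group for $R^{\min}$. By \eqref{localdim} and the Greenberg--Wiles formula, $\dim Z=r$. Fix a prime $q\nmid Np$ whose Frobenius in the field cut out by $\rb$ and $Z$ has order prime to $p$ and lifts $2s$. Then $q\equiv4\pmod p$, and $Z$ is locally trivial at $q$.

Lemma \ref{elements} gives $h^0(\Q_q,\Wb(1))=1$ and $h^0(\Q_q,\g^+(1))=0$. So the odd tangent space $Y$ of $R^{\min}_{\{q\}}$ has dimension $r+1$. If $q\in\Sigma$, let $\gamma_1,\gamma_2\in R_\Sigma^+$ be the eigenvalues of $\rho(\Fr_q)$ lifting $2\alpha,2\beta$, and put
$$\gamma_3=q/\gamma_2,\qquad\gamma_4=q/\gamma_1,\qquad a=\gamma_1\gamma_2-q^2 .$$

\begin{pro}\label{pres}
There are integers $h,e\ge0$ such that the ring
$$P=\Lambda[[x_1,\dots,x_e,\ (X_{ij})_{1\le i\le r,\,0\le j\le r},\ y_0,\dots,y_r]]\Big/\Bigl(\sum_jX_{ij}y_j\Bigr)_{1\le i\le r},$$
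graded so that the $y_j$ are odd and everything else is even, has the following properties. One has $\dim\Lambda+e+r(r+1)=2h$. For infinitely many $n$, there is a set $Q_n$ of $h$ primes $v\equiv1\pmod{p^n}$ with $\rb(\Fr_v)$ conjugate to $s$, and a graded surjection of $\Lambda$-algebras $P[[a]]\to R_{Q_n\cup\{q\}}$. It sends $a$ to $a$, and $y_0$ into the kernel of the map to $R_{Q_n}$.
\end{pro}

\begin{proof}
Let $\sigma\in G_\Q$ lift $s$ and have pro-order prime to $p$, so that $\varepsilon(\sigma)=1$. Since $s-1$ is invertible on $\Wb$, each class in $Y$ or $Z$ has a unique cocycle vanishing at $\sigma$. We identify the class with this cocycle. We write $[\,,]$ and $\cup$ for the products of cochains given by the Lie bracket and by the trace form.

We shall twice use the following remark. Suppose a lift $(1+u)\rb$ satisfies a local condition, where $u$ has coefficients in a square-zero ideal $I$ of an $\F$-algebra. Then it is defined over $\F\oplus I$, so the class of $u$ lies in $L_v\otimes I$.

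\emph{Step 1: for $y\in Y$ and $z\in Z$, the class of $[y,z]$ in $H^2(\Q,\g^+(1))$ vanishes.} Let $b\in H^0(\Q_v,\g^+)$. Conjugating $(1+\delta y)\rb$ by $1+\delta'b$ over $\F[\delta,\delta']/(\delta^2,\delta'^2)$ shows that $[b,y]$ satisfies the local condition. So $b\cup[y,z]=[b,y]\cup z$ has invariant zero. By local duality, $[y,z]$ is everywhere locally trivial. The group of such classes is dual to the group of locally trivial classes in $H^1(\Q,\g^+)$. The latter lies in $H^1(\Gamma,\g^+)=0$.

Choose a finite set $S$, containing the divisors of $Npq\infty$, such that every $[y,z]$ is a coboundary on $G_{\Q,S}$. For $\tau\in Y\otimes Z$, define $[\tau]$ by linearity. Let $\Xi$ be the space of pairs $(\tau,\xi)$, where $\xi$ is a $1$-cochain of $G_{\Q,S}$ with values in $\g^+(1)$, taken modulo coboundaries, and $d\xi=[\tau]$. It is an extension of $Y\otimes Z$ by $H^1(G_{\Q,S},\g^+(1))$.

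\emph{Step 2: choice of $Q_n$.} Let $F_n=\Q(\rb,\mu_{p^n})$, and let $F_n'/F_n$ be the abelian extension cut out by $Y$ and $Z$. We claim that $\xi(G_{F'_n})\ne0$ for every nonzero $(\tau,\xi)\in\Xi$.

The group $\mathrm{Gal}(F_n/\Q)$ has a central element lifting $\theta$, which acts by $-1$ on $\Wb$ and $\Wb(1)$. So $Y$ and $Z$ restrict injectively to $G_{F_n}$. By Lemma \ref{elements}, the image of $G_{F_n}$ therefore spans $\Hom(Y,\Wb)\oplus\Hom(Z,\Wb(1))$.

Suppose $\xi(G_{F_n'})=0$. For $g,g'\in G_{F_n}$ we get $\xi(gg')=\xi(g'g)$, hence $[\tau](g,g')=[\tau](g',g)$. Extend this identity bilinearly to the span, and take the first argument in $\Hom(Y,\Wb)$ and the second in $\Hom(Z,\Wb(1))$. The right side is then zero. Since the bracket on $\Wb$ is nonzero, $\tau=0$. So $\xi$ is a class in $H^1(\mathrm{Gal}(F'_n/\Q),\g^+(1))$. This group vanishes by inflation--restriction: $\theta$ acts by $-1$ on $\mathrm{Gal}(F_n'/F_n)$, the module $\g^+(1)$ has no invariants, and $H^1(\Gamma,\g^+(1))=0$. The claim follows.

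The restriction of $\xi$ to $G_{F'_n}$ is an equivariant homomorphism. So the span of its image contains some $\mathrm{ad}^0\rb_i(1)$. Hence there is $g\in G_{F_n'}$ such that $\xi(g\sigma)=\xi(g)+\xi(\sigma)$ is nonzero modulo $(s-1)\g^+$. At a place with Frobenius close to $g\sigma$, the cocycles in $Y$ and $Z$ vanish on the decomposition group, and $\xi$ restricts to a nontrivial unramified cocycle. By Chebotarev's theorem there is a set $Q=Q_n$ of at most $\dim\Xi$ such primes, outside $S$, for which
\begin{equation}\label{inj}
\Xi\longrightarrow\bigoplus_{v\in Q}H^1_{\rm ur}(\Q_v,\g^+(1))\quad\text{is injective.}
\end{equation}
We keep infinitely many $n$ for which $h=\#Q_n$ is the same.

\emph{Step 3: tangent spaces.} The odd tangent space of $R^{\min}_{Q\cup\{q\}}$ is still $Y$, as $\Wb$ has no cohomology at $v\in Q$. Let $\ft$ be the even tangent space, and $\ft_0\subset\ft$ the subspace of classes trivial at all $v\in S$. By \eqref{inj} and Poitou--Tate duality, $\dim\ft=2h$ and $H^1(G_{\Q,S\cup Q},\g^+)\to\bigoplus_{v\in S}H^1(\Q_v,\g^+)$ is onto. So the differentials of $a$ and of the coordinates of the $B_\ell$ are linearly independent. They vanish on $\ft_0$.

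For $x\in\ft_0$ and $(\tau,\xi)\in\Xi$, put $B(x,\tau)=\sum_{v\in Q}\mathrm{inv}_v(x\cup\xi)$. By reciprocity this does not depend on $\xi$. If $B(\cdot,\tau)=0$, then Poitou--Tate duality gives $\zeta\in H^1(G_{\Q,S\cup Q},\g^+(1))$ agreeing with $\xi$ at $Q$. It is unramified at $Q$, so \eqref{inj} applies to $(\tau,\xi-\zeta)$ and gives $\tau=0$. Thus $B$ embeds $Y\otimes Z$ in $\ft_0^*$.

\emph{Step 4: relations.} Present $R^{\min}_{Q\cup\{q\}}$ as a graded quotient of a power series ring with the same tangent space, by an ideal $J$. Let $J_2\subset\ft_0^*\otimes Y^*$ be the image of $J$ in the quotient $\F\oplus\ft_0^*\oplus Y^*\oplus(\ft_0^*\otimes Y^*)$ of that ring. We show that
\begin{equation}\label{rel}
B(\,\cdot\,,\,\cdot\otimes z)\in J_2\qquad\text{for all }z\in Z.
\end{equation}
Take bases $(\mathsf x_m)$ of $\ft_0$ and $(\mathsf y_j)$ of $Y$. Modulo $J_2$, the universal deformation is represented by
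$$\Bigl(1+\sum \mathsf y_j\mathsf y_j^*+u\Bigr)\Bigl(1+\sum\mathsf x_m\mathsf x_m^*\Bigr)\rb,$$
where $u$ has values in $\Wb\otimes(\ft_0^*\otimes Y^*)/J_2$ and $du=-\sum[\mathsf x_m,\mathsf y_j]\,\mathsf x_m^*\mathsf y_j^*$. Choose $\xi_j$ with $(\mathsf y_j\otimes z,\xi_j)\in\Xi$. Then
$$\kappa=u\cup z-\sum(\mathsf x_m\cup\xi_j)\,\mathsf x_m^*\mathsf y_j^*$$
is a $2$-cocycle on $G_{\Q,S\cup Q}$.

At $v\in S$ write $\mathsf x_m=db_m$. Conjugation by $1+\sum b_m\mathsf x_m^*$ removes the second factor of the deformation and replaces $u$ by $u'=u+\sum[b_m,\mathsf y_j]\mathsf x_m^*\mathsf y_j^*$. So $u'$ is a cocycle satisfying the local condition. Since $\kappa=u'\cup z-\sum d(b_m\cup\xi_j)\mathsf x_m^*\mathsf y_j^*$, we get $\mathrm{inv}_v\kappa=0$. At $v\in Q$ the cocycle $z$ vanishes. The identity $\sum_v\mathrm{inv}_v\kappa=0$ is now exactly \eqref{rel}.

\emph{Step 5: coordinates.} By Step 3, the presentation can be chosen to include the coordinates of the $B_\ell$. It then lifts to a graded presentation of $R_{Q\cup\{q\}}$ over $\Lambda$. The odd tangent dimension of $R_Q$ is $r$, so we may choose the odd variables $y_0,\dots,y_r$ with $y_0\mapsto0$ in $R_Q$.

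For a basis $z_1,\dots,z_r$ of $Z$, lift the elements \eqref{rel} to odd relations of this presentation. Being odd, they have the form $\sum_jX_{ij}y_j$ with $X_{ij}$ even. The differential of $X_{ij}$ restricts on $\ft_0$ to $B(\cdot,\mathsf y_j\otimes z_i)$. By Step 3, the $X_{ij}$ and an even lift of $a$ can be taken among the even variables.
\end{proof}

\section{Integral cohomology of Siegel threefolds}

\subsection{Localized cohomology}
Let $S_K$ be the Siegel threefold of level $K$. Apart from auxiliary covers, our levels contain $\widehat\Z^\times$ and are hyperspecial at $p$. We define cohomology by taking invariants from a neat normal subgroup of index prime to $p$, obtained by adding level $3$ or $4$. Let $V$ be the $\cO$-local system of highest weight $(k,k')$ with trivial central character. It is self-dual by \cite[\S4.4]{LO}. Let $\m$ be the maximal ideal attached to $\rb$ in the spherical Hecke algebra away from a finite set of primes. Put $H(K)=H^3_{\text{\'et}}(S_{K,\overline\Q},V)(2)_\m$.

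\begin{pro}\label{van}
One has $H^i_c(S_K,V/\varpi)_\m=H^i(S_K,V/\varpi)_\m$, and this group vanishes for $i\neq3$. Hence $H(K)$ is $\cO$-free, and the alternating Poincar\'e pairing $\langle\,,\rangle:H(K)\times H(K)\to\cO(1)$ is perfect.
\end{pro}

\begin{proof}
The mod $p$ eigensystems of the Borel--Serre boundary come, by the Satake transform, from the cohomology of proper Levi subgroups (see \cite[\S\S3--4]{NT}). These are tori or $\GL_2\times\GL_1$. If $\m$ occurred there, $\rb$ would contain a character, or $\rb_2$ would be a twist of $\rb_1$. Both contradict (H2). This gives the first equality.

We use the following case of \cite[Theorem 1.5]{YZ}; see also \cite{HL}. Let $p>4$, and let the level be neat and hyperspecial at an odd prime $v\ne p$. If no root takes the value $v$ on the Satake parameter of $\m$ at $v$, then $H^i(S_K,\overline\F_p)_\m=0$ for $i<3$. Any prime with $\rb(\Fr_v)=s$ satisfies this condition. Apply the theorem to a cover trivializing $V/\varpi$, and use the Hochschild--Serre spectral sequence. Poincar\'e duality handles $i>3$.
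\end{proof}

We shall use the following known facts. There is a decomposition
$$H(K)\otimes\overline\Q_p=\bigoplus_{\Pi'_f}\mathcal W(\Pi')\otimes(\Pi'_f)^K,$$
indexed by the cuspidal $\Pi'$ of our weight that are congruent to $\Pi$. By (H2) and \cite{Ar,GeT}, each $\Pi'$ is stable or endoscopic. It is tempered and has a symplectic Galois representation $\rho_{\Pi'}$. This is crystalline at $p$ with the weights of $\rho_\Pi$, and is compatible with the local Langlands correspondence elsewhere \cite[\S2.7]{BCGP}. By \cite{We1,We2}, in the stable case $\mathcal W(\Pi')$ has semisimplification $\rho_{\Pi'}$. In the endoscopic case it is one of the two summands of $\rho_{\Pi'}$, namely the second if $\Pi'_f$ is generic.

For stable $\Pi'$, the representation $\rho_{\Pi'}$ is irreducible. Otherwise its constituents would be Fontaine--Laffaille lifts of $\rb_1$ and $\rb_2$. They would be modular by \cite{DFG}, contradicting the cuspidality of the transfer.

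Finally, a tempered $\Pi'_\ell$ with a paramodular vector of level $\ell$ is of one of two kinds \cite[Table A.15]{RS}. Either it is unramified, and both Atkin--Lehner eigenspaces are lines. Or it is of type IIa, its monodromy has rank one, and the fixed space is a line. In the second case the Atkin--Lehner sign is $-\psi$, where $\Fr_\ell$ acts by $\psi\ell$ on the image of the monodromy. In both cases the $L$-packet is a singleton.

\subsection{The ordinary locus}
Let $K$ be hyperspecial at $\ell\ne p$. Let $\pi:S_{K'}\to S_K$ be the cover of Siegel parahoric level at $\ell$, and let $U=[K'\mathrm{diag}(\ell,\ell,1,1)K']$, in the usual coordinates on $\GSp(4)$.

\begin{pro}\label{ES}
If $x_0,\dots,x_m\in H(K)/\varpi^n$ satisfy $\sum U^j\pi^*x_j=0$, then $\sum(\ell\,\Fr_\ell)^jx_j=0$.
\end{pro}

\begin{proof}
We may assume $K$ neat, and we take coefficients in $V/\varpi^n$. Let $\mathcal S$ be the geometric special fibre of $S_K$ at $\ell$. It has the same cohomology as the generic fibre \cite{FC}. Let $\mathcal Z$ be the complement of the ordinary locus $\mathcal S^{\rm o}$. We first show that $H^3(\mathcal S)_\m\to H^3(\mathcal S^{\rm o})$ is injective.

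The surface $\mathcal Z$ is cut out by the determinant of the Hasse--Witt matrix. By the description of the universal deformation in \cite{NO}, it is smooth except at superspecial points, where its equation is $t_1t_3-t_2^2$. As $p$ is odd, $\mathcal Z$ is a homology manifold for our coefficients. Hence $H^3_{\mathcal Z}(\mathcal S)=H^1(\mathcal Z)(-1)$.

Let $\jmath$ be the inclusion of $\mathcal S$ in its minimal compactification. The ordinary locus of the latter is affine. By Artin vanishing, its compactly supported cohomology with coefficients in $R\jmath_*(V/\varpi^n)$ vanishes in degrees less than $3$. In a toroidal compactification, the closure of $\mathcal Z$ meets the boundary only in toric rank one. It does so transversally, because the Hasse invariant of elliptic curves has simple zeros. So $R\jmath_*$ commutes with restriction to the closure of $\mathcal Z$, and we obtain $H^1(\mathcal S)\simeq H^1(\mathcal Z)$. This group vanishes at $\m$ by Proposition \ref{van}, and injectivity follows.

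In the integral model of $S_{K'}$, consider the open subscheme where the universal subgroup $C\subset A[\ell]$ is of multiplicative type. It is smooth, contains the generic fibre, and has special fibre $\mathcal S^{\rm o}$. This gives a map $\mathrm{sp}:H^3(S_{K',\overline\Q_\ell})\to H^3(\mathcal S^{\rm o})$, and $\mathrm{sp}\circ\pi^*$ is restriction.

The correspondence $U$ classifies Lagrangian complements of $C$, and it preserves this open subscheme. Its first projection is finite flat of degree $\ell^3$ and its second is \'etale. On special fibres the second is an isomorphism, and the first is then the Frobenius morphism. So under $\mathrm{sp}$ the operator $U$ becomes the trace of Frobenius. This trace is $\ell^3\Fr_\ell$ on $H^3$, hence $\ell\,\Fr_\ell$ on $H^3(2)$. Now apply $\mathrm{sp}$ to the given relation.
\end{proof}

\subsection{Auxiliary levels}
Let $N_0=N/\prod_{\ell\in\cL}\ell$, and let $N_0\mid N'\mid N$. Let $\Sigma$ be $Q$ or $Q\cup\{q\}$, where $Q$ is empty or one of the $Q_n$. Let $T$ be the diagonal torus modulo the centre. For $v\in Q$ let $\Delta_v$ be the maximal $p$-quotient of $T(\F_v)$, and put $\Delta=\prod\Delta_v$. We take $K$ to be paramodular at $N'$, Iwahori at $q$ if $q\in\Sigma$, the kernel of the map from the Iwahori subgroup to $\Delta_v$ at $v\in Q$, and hyperspecial elsewhere.

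For $v\in\Sigma$ and dominant $t\in T(\Q_v)$, put $u_t=\delta_B^{1/2}(t)[KtK]$. These commuting invertible operators describe the action of $T(\Q_v)$ on the normalized Jacquet module \cite[\S2.4]{BCGP}. An admissible ordering of the eigenvalues of $\rb(\Fr_v)$ defines a character $\chi_v:T(\Q_v)\to(R_\Sigma^+)^\times$. For $v\in Q$ it corresponds to $\rho|_{G_{\Q_v}}\otimes\varepsilon^{-1/2}$, which is a sum of characters. For $v=q$ it is the unramified character given by the $q^{-1/2}\gamma_j$. At $q$ we use the ordering $(\gamma_1,\dots,\gamma_4)$ or its reverse, as specified below.

Let $H(N',\Sigma)$ be the summand of $H(K)$ on which each $u_t-\chi_v(t)$ is topologically nilpotent and the Atkin--Lehner signs at $\ell\mid N'$ are $-\psi_\ell$.

By Lemma \ref{gma}, each $\Pi'$ occurring here gives a point of $R_\Sigma$ killing $\n_\ell$ for $\ell\nmid N'$. Hence $R_\Sigma^+$ acts on $H(N',\Sigma)$, through a surjection onto the spherical Hecke algebra. By local-global compatibility, $u_t=\chi_v(t)$. Each $\mathcal W(\Pi')$ is a summand of $\rho_{\Pi'}$, so the Galois action makes $H(N',\Sigma)$ an $\mathcal E_\Sigma$-module. Put
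$$M(N',\Sigma)=e_{33}H(N',\Sigma)\oplus e_{11}H(N',\Sigma).$$
This is a graded $R_\Sigma$-module, with the first summand even and with $b\in R^-_\Sigma$ acting as $b(e_{13}+e_{31})$.

\begin{pro}\label{mod}
\begin{enumerate}
\item $M(N',\Sigma)$ has a perfect $\cO$-valued pairing $(\,,)$ for which $R_\Sigma$ is self-adjoint.
\item If $Q=\emptyset$, then $M(N',\Sigma)\otimes\overline\Q_p$ is a sum of distinct characters of $R_\Sigma$.
\item $M(N',\Sigma)$ is free over $\cO[\Delta]$, with coinvariants $M(N',\Sigma\setminus Q)$.
\item $M(N_0,\emptyset)\neq0$.
\end{enumerate}
\end{pro}

\begin{proof}
(1) Let $w_v$ be the invertible Hecke operator of the longest Weyl element at $v\in\Sigma$. Additivity of lengths gives $[KtK]w_v=w_v[Kt^{-1}K]$ for dominant $t$. So the $u_t$ are self-adjoint for $\{x,y\}=\langle x,\prod w_v^{-1}y\rangle$, and this pairing is perfect on $H(N',\Sigma)$. It induces $\dagger$ on $\mathcal E_\Sigma$. Take $(x,y)=\{x,(e_{21}+e_{43})y\}$. The assertion follows from $e_{11}^\dagger=e_{22}$, $e_{33}^\dagger=e_{44}$, $e_{13}^\dagger=e_{42}$ and $e_{31}^\dagger=e_{24}$.

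(2) At $q$ the parameter is regular. So $\Pi'_q$ is unramified or of type IIIa, is alone in its packet, and has $\chi_q$-eigenspace of dimension at most one. Thus each $\rho_{\Pi'}$ contributes a single copy of $\mathcal W(\Pi')$. An endoscopic $\Pi'$ gives one character. A stable $\Pi'$ gives two, which are opposite and nonzero on $R_\Sigma^-$.

(3) The localized cohomology is computed by a perfect complex of $\cO[\Delta]$-modules. By Proposition \ref{van}, its derived reduction to $\F$ lies in one degree. So it is a free module, whose coinvariants are the cohomology at Iwahori level.

Let $\ii$ be pullback from hyperspecial to Iwahori level at $v$, followed by projection to the $\chi_v$-part. Let $\jj$ be the trace. Macdonald's formula \cite{Ca} gives
\begin{equation}\label{mac}
\jj\ii=v^4\prod_{\mu}\frac{1-v^{-1}\mu(\chi_v)}{1-\mu(\chi_v)},
\end{equation}
where $\mu$ runs over the positive (or, depending on conventions, the negative) roots of the dual group. If no root takes the value $v$ on the parameter of $\Pi'_v$, then $\Pi'_v$ is an irreducible unramified principal series. Both local spaces are then lines, so $\ii\jj$ is given by the same formula. For $v\in Q$ this applies to every $\Pi'$, and \eqref{mac} is a unit.

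(4) By level lowering \cite{Di}, $f_i$ is congruent to a newform of weight $k_i$ on $\Gamma_0(\gcd(N_i,N_0))$. Take the generic lift of these two forms.
\end{proof}

At $q$ we choose the ordering for which the root $\gamma_1/\gamma_3$ occurs in \eqref{mac}. By Lemma \ref{elements}, that expression is then a unit times $a$.

\begin{pro}\label{ihara}
In each of the following cases there are $R_\Sigma$-linear maps $\ii:M^\circ\to M$ and $\jj:M\to M^\circ$, transposes of each other up to $\cO^\times$, such that $\ii\jj$ and $\jj\ii$ are unit multiples of $c$.
\begin{enumerate}
\item $M^\circ=M(N',Q)$, $M=M(N',Q\cup\{q\})$ and $c=a$. Here $\jj$ is surjective.
\item $M^\circ=M(N'/\ell,\Sigma)$, $M=M(N',\Sigma)$ and $c=c_\ell$, where $\ell\in\cL$ divides $N'$. Here there is a monic cubic polynomial $\Psi$ over $B_\ell$, independent of $\Sigma$, such that $bR_\Sigma^-$ kills the cokernel of $\jj$ for every entry $b$ of $\Psi(\Phi^\dagger)$.
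\end{enumerate}
\end{pro}

\begin{proof}
(1) Use the maps in \eqref{mac}. They are transposes because $w_q$ acts by $q^4$ on pullbacks. The formula for $\ii\jj$ has been checked where $a\ne0$. Where $a=0$, the tempered representation $\Pi'_q$ is not spherical, so $\jj=0$ as well.

It remains to show that $\ii$ is injective modulo $\varpi$. Let $x\in H(N',Q)/\varpi$. Write its pullback as $\sum x_\chi$, according to the eight orderings $\chi$. For a simple reflection $w$, the Bernstein relation gives an intertwining operator $T_w-(q-1)/(1-u)$, where $u$ is the torus operator attached to the corresponding coroot. Since $T_wx=qx$, this operator sends $x_\chi$ to $\frac{1-qu}{1-u}x_{w\chi}$. So $x_\chi=0$ implies $x_{w\chi}=0$, provided the simple root does not take the value $q^{\pm1}$ on $\chi$.

Suppose $\ii x=0$. Starting from the ordering $1234$, we can reach $1324$, $2143$ and $2413$ in this way. These are all the orderings beginning with $1$ or $2$. As $U/q$ acts by the first eigenvalue and $p\nmid q+1$, the class $\pi^*x$ has no component in the generalized eigenspaces of $U/q$ for $\overline\gamma_1$ and $\overline\gamma_2$. By Proposition \ref{ES}, $x$ has no component in the corresponding eigenspaces of $\Fr_q$. So the Galois module $\ker(\ii\bmod\varpi)$ has neither $\rb_1$ nor $\rb_2$ as a constituent, and it is zero. The reverse ordering is treated in the same way, with $\gamma_4$ and $\gamma_3$.

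(2) Let $\jj$ be the trace from paramodular to hyperspecial level. Let $\ii$ be the trace in the other direction, followed by $1-\psi_\ell\mathrm{AL}_\ell$. Let $T_1,T_2$ be the usual spherical operators, for which $\ell\,\Fr_\ell$ has characteristic polynomial
$$X^4-T_1X^3+\ell(T_2+\ell^2+1)X^2-\ell^3T_1X+\ell^6.$$
Put $A=T_2+(\ell+1)(\ell^2+1)$.

We compute with double cosets by viewing a class $x$ as a function on the hyperspecial vertices of the building. The hyperspecial and non-special neighbours of such a vertex correspond to the Lagrangian planes and the lines of $\F_\ell^4$. Counting them gives $\jj\ii=A-\psi_\ell(\ell+1)T_1=\ell^{-1}c_\ell$. The same formula holds for $\ii\jj$: if $\Pi'_\ell$ is unramified both local spaces are lines, and in type IIa both $\jj$ and $c_\ell$ vanish.

A class of Siegel level is a function of an oriented edge $(o,o')$ joining hyperspecial vertices. The operator $U$ sums over the $\ell^3$ edges $(o',o'')$ with $o''$ transverse to $o$. Let $\pi^*x$ and $x'$ be given by the values of $x$ at $o$ and at $o'$. For each of the $\ell+1$ non-special vertices adjacent to the edge, sum $x$ over its $\ell+1$ neighbours of the type of $o$, and let $g$ be the total. Define $g'$ similarly, with $o'$. Counting again gives
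$$U\pi^*x=\ell^3x',\qquad Ux'=T_1x'+\ell\pi^*x-g,\qquad Ug=\ell(Ax'-g').$$
If $\ii x=0$ modulo $\varpi^n$, then $g'=\psi_\ell g$. Eliminating $x'$ and $g$ yields
$$\bigl((U+\psi_\ell\ell)(U^2-T_1U-\ell^4)+\ell AU\bigr)\pi^*x=0 .$$
By Proposition \ref{ES}, $\Psi(\Fr_\ell)x=0$ for a fixed monic cubic $\Psi$. By duality, $\Psi(\rho(\Fr_\ell)^\dagger)$ kills the cokernel of $\jj$ on cohomology. So each of its entries $b$ kills one of the two graded pieces of $M^\circ/\jj M$, and $bR^-_\Sigma$ kills both. The ideal generated by the entries is unchanged on conjugating $\rho(\Fr_\ell)$ to $\Phi$.
\end{proof}

\section{The patched module}

Put $\cR=P[[a]]/(y_0)$ and $\cR'=P[[a]]/(ay_0)$. At level $N'$ we use the same letters $P,\cR,\cR'$ for the quotients by the $\n_\ell$ with $\ell\nmid N'$. Let $P_0$ be the ring $P$ with $\Lambda$ replaced by $\cO$.

\begin{lem}\label{geom}
The ring $P_0$ is a normal complete intersection domain, smooth outside codimension $3$. The divisor of $y_0$ is $D=V(y_0,\dots,y_r)$ if $r=0$. If $r\ge1$, it is $D+D'$ for a second geometrically irreducible divisor $D'$, and the class of $D$ is not divisible by $2$.
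\end{lem}

\begin{proof}
We may assume $r\ge1$. Let $\mathcal Y\subset\mathbb P^r\times\Spec P_0$ parametrize lines $L$ with $y\in L$ and $XL=0$. It arises by completion from a vector bundle over $\mathbb P^r$, so it is regular. It is proper over $P_0$ with closed fibre $\mathbb P^r_\F$, so it is connected.

The map $\mathcal Y\to\Spec P_0$ is onto, and it is an isomorphism where $y\neq0$ or $X$ has rank $r$. The complement of this locus has codimension $3$, and its preimage has codimension $2$. This gives the first assertion and $\mathrm{Cl}(P_0)=\mathrm{Pic}(\mathcal Y)$.

On $\mathcal Y$, the divisor of $y_0$ is the sum of $\{y=0\}$ and $\{L\subset(y_0=0)\}$. Both are regular, and both are connected for the same reason as $\mathcal Y$. The first has degree $-1$ on a line in the closed fibre.
\end{proof}

By Lemmas \ref{local} and \ref{geom}, the rings $P,\cR,\cR'$ are reduced and Gorenstein of dimension $2h+1$. Their components are the products of the components of the factors \cite[Lemma 3.3]{BLGHT}.

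We patch the modules $M(N',Q_n)$ and $M(N',Q_n\cup\{q\})$, for all $N'$ at once, together with the maps $\ii,\jj$ and the $\cO[\Delta]$-valued pairings $\sum_\delta(\delta x,y)\delta^{-1}$. See \cite{Ma} for patching with pairings. Let $S_\infty=\cO[[\Z_p^{2h}]]$, with augmentation ideal $\mathfrak a$. We obtain:
\begin{itemize}
\item a map $S_\infty\to P[[a]]$ with even image and, at level $N$, a graded surjection $\cR/\mathfrak a\to R$;
\item an $\cR$-module $M_\infty$ and an $\cR'$-module $M'_\infty$, finite free and self-dual over $S_\infty$, with $M_\infty/\mathfrak a=M(N',\emptyset)$ and $M'_\infty/\mathfrak a=M(N',\{q\})$;
\item maps $\ii,\jj$ with the properties of Proposition \ref{ihara}.
\end{itemize}
Here $ay_0$ kills $M_\infty'$ because $aM'_\infty\subset\ii M_\infty$. Both modules are maximal Cohen--Macaulay. By local duality, the $S_\infty$-dual of a module over $P$, $\cR$ or $\cR'$ is functorially its dual over that ring.

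Each component of the support of $M_\infty$ or $M'_\infty$ surjects onto $\Spec S_\infty$, so it has a point above $\mathfrak a$. By Proposition \ref{mod}(2), \emph{all generic ranks are at most one}.

Let $\cN=\ker(\jj:M'_\infty\to M_\infty)$. It is killed by $a$, and $\jj$ is onto. So $\cN$ is a maximal Cohen--Macaulay $P$-module, and its dual is $\cN^\vee=M'_\infty/\ii M_\infty$. Since $a$ is regular on $M_\infty$, there is an exact sequence
\begin{equation}\label{new}
0\to\cN\to\cN^\vee\to M_\infty/aM_\infty\to0 .
\end{equation}

\begin{lem}\label{lift}
Let $(\mathcal B,M)$ be $(\cR,M_\infty)$ or $(\cR',M'_\infty)$ at level $N'$. Let $\ell\in\cL$ divide $N'$, and let $M^\circ$ be the corresponding module at level $N'/\ell$. Let $\fq\supset\n_\ell$ be a prime at which $M^\circ$ is free of rank one over $\mathcal B/\n_\ell$. If $\jj$ is surjective at $\fq$, then $M_\fq$ is free of rank one. Surjectivity holds if $(\mathcal B/\n_\ell)_\fq$ is a discrete valuation ring with uniformizer $c_\ell$.
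\end{lem}

\begin{proof}
Localize at $\fq$. The pairing on $M$ has values in $\mathcal B$. The pairing on $M^\circ$ is perfect with values in $\Ann(\n_\ell)=c_\ell\mathcal B$. Choose $m$ such that $\jj m$ is a generator. Up to units, $c_\ell(m,m)=(m,\ii\jj m)=(\jj m,\jj m)$, which generates $c_\ell\mathcal B$. So $(m,m)$ is a unit, and $\mathcal Bm$ is a free direct summand. Its complement is maximal Cohen--Macaulay with all generic ranks zero, so it vanishes.

For the last assertion, suppose $\jj$ is not onto. Then $\jj M=c_\ell M^\circ=\jj\ii M^\circ$, so $M=\ii M^\circ\oplus\ker\jj$. Thus $\ii$ splits, and its transpose $\jj$ is onto after all.
\end{proof}

\begin{pro}\label{free}
At every level $N'$, one has $\cN\simeq P$ and $M_\infty\simeq\cR$.
\end{pro}

\begin{proof}
We use induction on $N'$. Note that $\cR'=P$ and $M'_\infty=\cN$ wherever $y_0$ is invertible.

\emph{Step 1: $\cN$ and $M_\infty$ have rank one on every component.} Suppose $N'=N_0$, so that $P$ is a power series ring over $P_0$. We have $M_\infty\neq0$, hence $\cN\ne0$ by \eqref{new}. This suffices if $r=0$. If $r\ge1$, let $d,d'\in\{0,1\}$ be the ranks of $M_\infty$ on the two components of $\cR$. They are not both zero. By \eqref{new}, the class of $dD+d'D'$ is twice that of $\cN^\vee$. Since $D+D'$ is principal, Lemma \ref{geom} forces $d=d'=1$.

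Now let $\ell\in\cL$ divide $N'$. On a component contained in $V(\n_\ell)$, the element $c_\ell$ is generically invertible, so the rank is that at level $N'/\ell$. Any other component meets $V(\n_\ell)$ in codimension one. At a generic point of the intersection, Lemma \ref{lift} gives freeness.

\emph{Step 2: $\cN$ is self-dual.} At a height one prime containing $y_0$, the ring $P$ has uniformizer $y_0$, and $\cN^\vee/\cN$ has length one by \eqref{new} and Step 1. At all other height one primes, $\cN=\cN^\vee$. Both modules are maximal Cohen--Macaulay, so $\cN=y_0\cN^\vee\simeq\cN^\vee$.

\emph{Step 3: $\cN$ is free at each prime $\fq$ of height at most two.} This is clear if $P_\fq$ is regular. Otherwise, by Lemmas \ref{local} and \ref{geom}, $\fq$ contains $(c_\ell,\n_\ell)$ for some $\ell\in\cL$ dividing $N'$.

Suppose $y_0\notin\fq$. Neither $\Phi_1$ nor $\Phi_2$ is scalar modulo $\fq$, since that happens only in codimension at least three. By (H3) they have no common eigenvalue. So $\Phi^\dagger$ has minimal polynomial of degree four modulo $\fq$, and some entry of $\Psi(\Phi^\dagger)$ is invertible at $\fq$. By Proposition \ref{ihara}(2), $\jj$ is onto at $\fq$, and Lemma \ref{lift} applies.

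Suppose $y_0\in\fq$. Then $\fq$ has height two and $P_\fq\simeq B/(cn)$, where $B$ is regular of dimension three and $c,n$ are part of a regular system of parameters. By the cases already treated, $\cN$ is invertible on the punctured spectrum. A line bundle there is trivial on each of the two regular branches. It is therefore classified by the valuation of its gluing function in the discrete valuation ring $B/(c,n)$. Self-duality makes this valuation zero. As $\cN_\fq$ has depth two, it is free.

\emph{Step 4: purity.} Let $\widetilde P$ be obtained from $P$ by replacing $R_\ell$ with $\widetilde R_\ell$ for each $\ell\in\cL$ dividing $N'$. It is a complete intersection, and $P$ is its ring of invariants under a product $\mathcal G$ of groups of order two. Let $\mathcal U\subset\Spec\widetilde P$ be the preimage of the locus where $\cN$ is free. Its complement has codimension at least three.

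The pullback of $\cN$ to $\mathcal U$ has trivial square, so it defines an \'etale double cover. Complete intersection local rings of dimension at least three are pure \cite[X, 3.3--3.4]{SGA2}. So the cover, and with it the line bundle, extends to $\Spec\widetilde P$. The sections of the pullback over $\mathcal U$ therefore form a free $\widetilde P$-module of rank one, whose $\mathcal G$-invariants are $\cN$. Choose a generator that is an eigenvector for $\mathcal G$. Its character is trivial, as one sees on the component where every $\nu$ vanishes. Hence $\cN\simeq P$.

By \eqref{new} and Nakayama's lemma, $M_\infty$ is cyclic. It has full support and $\cR$ is reduced, so it is free.
\end{proof}

\begin{thm}\label{RT}
The ring $R$ equals $\cR/\mathfrak a$. It is finite and flat over $\cO$, reduced and Gorenstein, and it is a complete intersection if $\cL=\emptyset$. The map $R^+\to\T$ is an isomorphism, and $M(N,\emptyset)\simeq R$ as graded modules. Equivalently,
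$$H(N,\emptyset)\simeq(R^-)^2\oplus(R^+)^2,$$
with $G_\Q$ acting through the universal representation.
\end{thm}

\begin{proof}
By Proposition \ref{free}, $M(N,\emptyset)$ is free of rank one over $\cR/\mathfrak a$, and the action factors through $R$. So $R=\cR/\mathfrak a$, and $R$ acts faithfully. The ideal $\mathfrak a$ is generated by a regular sequence in $\cR$, and reducedness follows from Proposition \ref{mod}(2). A homogeneous generator is even because $\mathcal W(\Pi)=\rho_2$.
\end{proof}

\section{Discriminant and adjoint $L$-values}\label{disc}

Let $\delta_1,\delta_2$ be an $\cO$-basis of the $\Pi$-eigenspace in $H(N,\emptyset)$, viewed inside Betti cohomology. Let $\omega$ be the class attached in \cite[\S5]{LO} to the Whittaker normalized newvector of $\Pi$, and let $\overline\omega$ be its conjugate. Define $\Omega(\Pi)$ by $\omega\wedge\overline\omega=\Omega(\Pi)\,\delta_1\wedge\delta_2$ in the exterior square of the eigenspace.

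From the formula of Chen and Ichino \cite{CI}, Lemma and Ochiai derive an identity of complex numbers
$$\langle\omega,\overline\omega\rangle=C\cdot L(1,\Pi,\mathrm{Ad}),$$
where $C\ne0$ is explicit and depends only on $k,k',N$ \cite[Theorem 3.1, Proposition 6.4, Lemma 6.5]{LO}.\footnote{We do not use the value of $C$. It contains the factor $\mathrm{vol}(K_N)^{-1}=\prod_{\ell\mid N}(\ell^2+1)$, which appears inverted in the arXiv text of \cite{LO}.} The normalized value is
\begin{equation}\label{Lalg}
\Lalg=\frac{C\cdot L(1,\Pi,\mathrm{Ad})}{\Omega(\Pi)}=\langle\delta_1,\delta_2\rangle .
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\lambda:R\to\cO$ classify $\rho_\Pi$, and let $I$ be its kernel. Let $\eta$ generate the rank one $\cO$-module $\Ann_R(I)$, and let $m$ be an even generator of $M=M(N,\emptyset)$. The pairing identifies $M[I]=\cO\eta m$ with the dual of $M/IM$, so $(\eta m,m)$ is a unit. We may take $\delta_1=\eta m$ and $\delta_2=e_{43}\delta_1$. Then
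$$\langle\delta_1,\delta_2\rangle=(\eta m,\eta m)=\lambda(\eta)(\eta m,m).$$
So $\ord\Lalg=\ord\lambda(\eta)$.

Let $y=(y_1,\dots,y_r)$, and let $X'$ be the square matrix $(X_{ij})_{i,j\ge1}$. By Theorem \ref{RT}, $R=\mathcal P/(\mathfrak a,X'y)$, where $\mathcal P=\Lambda[[x,a,X,y]]$ is Cohen--Macaulay of dimension $2h+r+1$. Since $R$ is finite over $\cO$, both $(X'y,\varpi)$ and $(y,\varpi)$ are regular sequences in $\mathcal P/\mathfrak a$. So $R^{\rm end}=R/(y)$ is flat. By Wiebe's lemma \cite[2.3.10]{BH}, multiplication by $\det X'$ gives an isomorphism
\begin{equation}\label{link}
R^{\rm end}\simeq\Ann_R(y).
\end{equation}
In particular $\Ann_R(y)$ lies in $R^+=\T$. Now $R$ is reduced, and its stable points are those where $y\neq0$. Hence $\Ann_R(y)=\ker(\T\to\T^{\rm st})$ and $\Ann_R(I)=\Ann_\T(\ker\lambda)$. It follows from \eqref{link} that
$$\eta^{\rm st}(\Pi)=(\det\lambda(X')),\qquad(\lambda(\eta))=\eta(\Pi)=\eta^{\rm st}(\Pi)\cdot\lambda(\Ann_{R^{\rm end}}I).$$

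The ring $R^{\rm end}$ is reduced, being flat with \'etale generic fibre. Its points are exactly the pairs consisting of a point of $\T_1$ and a point of $\T_2$. Indeed, the condition at $\ell\mid N_i$ allows ramification only in the $i$-th block, and only with sign $\psi_\ell$. Moreover $R^{\rm end}$ is generated by the traces of the two blocks. So $R^{\rm end}=\T_1\otimes_\cO\T_2$, and the last factor above is $\eta(f_1)\eta(f_2)$.

Finally, $\Hom_\cO(I/I^2,E/\cO)$ is the Selmer group defined by our local conditions. At $v\notin\cL$ these conditions are formally smooth, with tangent space $H^1_f$ in characteristic zero. So they give the Bloch--Kato conditions. At $\ell\in\cL$, an odd class is allowed exactly when it is locally trivial. This is again the Bloch--Kato condition, since $H^0(\Q_\ell,W\otimes E)=0$. So $\Sel$ is dual to the odd part of $I/I^2$. As $\mathfrak a$ is generated by even elements, this odd part is presented by the matrix $\lambda(X')$. Therefore
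$$\length_\cO\Sel=\ord\det\lambda(X'),\qquad\dim_\F\Sel[\varpi]=r.$$
The length is finite because $\lambda(\eta)\neq0$. If $\cL=\emptyset$, then $R$ is a complete intersection, so $\ord\lambda(\eta)=\length I/I^2$ \cite[Appendix]{Wi}. This is the last assertion.
\end{proof}

\section{The congruence criterion}\label{crit}

\begin{proof}[Proof of Theorem \ref{B}]
Conditions (1) and (3) are equivalent by Theorem \ref{A}. Condition (2) says that $\T^{\rm st}\ne0$. Since $\T$ is local, this means $\eta^{\rm st}(\Pi)\neq\cO$, which is again (3).

Suppose $r\ge1$, and work at level $N_0$. Every representation occurring at this level belongs to $\mathcal A$. By Proposition \ref{free}, $\cR$ is finite and free over $S_\infty$, and $\cR/\mathfrak a$ is reduced. Let $\mathcal C$ be the component of $\Spec\cR$ other than $V(y)$. Its degree over $S_\infty$ is the number of geometric points of $(\cR/\mathfrak a)[1/p]$ at which $y\ne0$. This is twice the number of stable representations at level $N_0$.

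The degree is at least the Hilbert--Samuel multiplicity of $\mathcal C$. The ring $\cR$ is cut out by a regular sequence of $r$ quadrics, so it has multiplicity $2^r$, while $V(y)$ has multiplicity one. The degree is therefore an even integer which is at least $2^r-1$. So there are at least $2^{r-1}$ stable representations.
\end{proof}

We end by recovering Theorem \ref{LO} for $p>5(k+k')+16$. The hypotheses on $f_i$ in that theorem ensure that $f_i$ is congruent to no other eigenform of its level. So $\eta(f_i)=\cO$ and, by level lowering, $\cL=\emptyset$. Thus (H3) is vacuous, and (H2) holds by Lemma \ref{image}.

By \cite[Theorem 1.3]{LO}, the divisibility hypothesis says that $p$ divides the discriminant of the lattice attached to the Galois orbit of $\Pi$. After extension of scalars to $\cO$, that lattice contains the orthogonal sum of the eigenlattices of the ${}^\sigma\Pi$ with finite index. By \eqref{Lalg}, some $L^{\rm alg}(1,{}^\sigma\Pi,\mathrm{Ad})$ is therefore divisible by $\varpi$. Apply Theorem \ref{B} to ${}^\sigma\Pi$ and conjugate by $\sigma^{-1}$.

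\end{document}
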